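\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
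\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ox}{\otimes}
\newcommand{\uk}{\underline{k}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Optimal multiples for realizing monotone Borel--Smith functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reeh and Yal\c{c}{\i}n determined the dimension functions of virtual real representations of a saturated fusion system, and asked whether the monotone ones come from actual stable representations. We show that the answer is negative at every prime, and we find the optimal multiple that can be realized: for $p$-groups of exponent $m\geq 3$ it is $\phi(m)/2$. We also answer the question of Grodal and Smith on realizing monotone Borel--Smith functions by perfect complexes over the orbit category of a finite group. The only obstruction is an explicit character of the Sylow normalizer. It vanishes for $p=2$, and the optimal multiple is $p-1$.
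\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite $p$-group. A real $S$-representation $V$ has a dimension function $\Dim V$, which sends a subgroup $H\leq S$ to $\dim V^H$. This function satisfies the Borel--Smith conditions, and it is \emph{monotone}: its values are non-negative and do not increase when $H$ is enlarged. Dotzel and Hamrick \cite{DH} proved that every monotone Borel--Smith function on $S$ arises in this way.

Now let $\cF$ be a saturated fusion system on $S$, for instance the system $\cF_S(G)$ of a finite group $G$ with Sylow $p$-subgroup $S$. A representation is \emph{$\cF$-stable} if its character is constant on $\cF$-conjugacy classes. Write $C_b(\cF)$ for the group of Borel--Smith functions that are constant on $\cF$-conjugacy classes of subgroups, and $C_{ba}(\cF)$ for the subgroup cut out by the Artin condition of Bauer \cite{Bauer} (see Section~\ref{sect:Galois}). Reeh and Yal\c{c}{\i}n showed that $C_{ba}(\cF)$ is the group of dimension functions of \emph{virtual} $\cF$-stable real representations \cite[Theorem A]{RY}. They also showed that \emph{some multiple} of each monotone $f\in C_b(\cF)$ is realized by an actual $\cF$-stable rational representation \cite[Theorem B]{RY}. They left open whether both conclusions can be had at once.

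\begin{question}[{\cite[Question 6.2]{RY}}]\label{ques:RY}
If $f\in C_{ba}(\cF)$ is monotone, must there be an $\cF$-stable real representation $V$ with $\Dim V=f$?
\end{question}

Our first theorem answers this question and determines the best possible multiple. Let $\phi$ be Euler's function. Put $d(m)=\phi(m)/2$ for $m\geq3$, and $d(1)=d(2)=1$.

\begin{thmIntro}\label{thm:A}
Let $m$ be a power of a prime $p$.
\begin{enumerate}
\item If $\cF$ is a saturated fusion system on a $p$-group of exponent $m$ and $f\in C_b(\cF)$ is monotone, then $d(m)f$ is the dimension function of an $\cF$-stable rational representation.
\item If $m\geq5$, there are a finite group $G$, with Sylow $p$-subgroup $S$ of exponent $m$ and fusion system $\cF=\cF_S(G)$, and a monotone $f\in C_{ba}(\cF)$ with the following property. For $N\geq 1$, the function $Nf$ is the dimension function of an $\cF$-stable real representation if and only if $d(m)$ divides $N$.
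\end{enumerate}
In particular, Question~\ref{ques:RY} has a positive answer for all saturated fusion systems on groups of exponent $m$ if and only if $m\leq4$.
\end{thmIntro}

Part (i), proved as Proposition~\ref{prop:upper}, is the averaging argument of \cite{RY} with the constant tracked. The substance is in part (ii), proved as Theorem~\ref{thm:sharp}. It shows that imposing the Artin condition does not lower the multiple at all, and that no multiple depending only on $p$ can work.

The second half of the paper concerns algebraic spheres, which were one motivation for Question~\ref{ques:RY}. Let $\Gamma_G$ be the orbit category of $G$ on its $p$-subgroups. The following question comes from the classification of homotopy actions on spheres announced by Grodal and Smith \cite{GS}. We use the formulation in \cite[Question 7.7]{RY}; it is also recorded in the recent survey \cite[Section 11]{HYsurvey}.

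\begin{question}[Grodal--Smith]\label{ques:GS}
Is each monotone Borel--Smith function $f$ on the $p$-subgroups of $G$ the dimension function of a perfect $\FF_p\Gamma_G$-complex that is an $\FF_p$-homology sphere?
\end{question}

An unspecified multiple of $f$ is realized in \cite[Theorem 7.8]{RY}. To state the full answer we attach to $f$ a character $\theta_f\colon N_G(S)\to\FF_p^\times$, which is trivial if $p=2$. For odd $p$, realize $f|_S$ by a sum of a trivial representation and nontrivial complex irreducible representations $V_1,\dots,V_r$. An element $g\in N_G(S)$ permutes the $V_i$ up to Galois twists by integers $a_1,\dots,a_r$, and $\theta_f(g)$ is $a_1\cdots a_r$ modulo $p$.

\begin{thmIntro}\label{thm:B}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $f$ be a monotone Borel--Smith function on its $p$-subgroups. There is a perfect $\FF_p\Gamma_G$-complex that is an $\FF_p$-homology sphere with dimension function $f$ if and only if $f(S)>0$ or $\theta_f$ extends to a homomorphism $G\to\FF_p^\times$.

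In particular, Question~\ref{ques:GS} has a positive answer for $p=2$ and a negative answer for every odd $p$. The function $(p-1)f$ is always realized, and no smaller multiple works for all $G$ and $f$.
\end{thmIntro}

This is Theorem~\ref{thm:GS} together with Example~\ref{ex:alternating}. The proof starts from Miller's classification of endotrivial complexes \cite{Miller}, which realizes every Borel--Smith function by a complex of $p$-permutation modules. Such a complex does not come with maps between its Brauer quotients, and our task is to lift it to the orbit category when the function is monotone. We attach one orbit type at a time, in the manner of \cite{tDP,HPY}, and show that all obstructions vanish. The role of orientations in this circle of problems is well known; see \cite{GS} and the oriented Artin condition of Gelvin and Yal\c{c}{\i}n \cite{GY}. We do not address the best multiple for finite $G$-CW-complexes in \cite[Theorem C]{RY}.

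The sections are arranged as follows. Section~\ref{sect:Galois} treats Galois averages and the positive cases of Question~\ref{ques:RY}. Section~\ref{sect:examples} contains the examples for Theorem~\ref{thm:A}. The lifting theorem is proved in Section~\ref{sect:lifting}, and Theorem~\ref{thm:B} is deduced from it in Section~\ref{sect:spheres}.

\section{Stable characters and Galois averages}\label{sect:Galois}

A \emph{Borel--Smith function} on $S$ is a conjugation invariant function $f$ from the subgroups of $S$ to $\ZZ$ that satisfies the following conditions for all $L\lhd H\leq S$.
\begin{itemize}
\item If $H/L$ has odd order $p$, then $f(L)-f(H)$ is even.
\item If $H/L\cong(\ZZ/p)^2$, then $f(L)-f(H)=\sum_{L<K<H}(f(K)-f(H))$.
\item If $H/L$ is $\ZZ/4$, respectively $Q_8$, and $K/L$ is its subgroup of order $2$, then $f(L)-f(K)$ is divisible by $2$, respectively $4$.
\end{itemize}
A function $f\in C_b(\cF)$ lies in $C_{ba}(\cF)$ if $l$ divides $f(L)-f(H)$ whenever $|H:L|=p$ and some element of $\Aut_\cF(H)$ preserves $L$ and acts on $H/L$ with order $l$. These conditions enter our arguments through the following known results.

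\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{\cite{DH}} The monotone Borel--Smith functions on $S$ are the dimension functions of real $S$-representations.
\item \textup{\cite[Proposition 3.4, Lemma 5.4, Theorem A]{RY}} A virtual real representation is $\cF$-stable if and only if it is a difference of $\cF$-stable real representations. The dimension functions of these virtual representations form the group $C_{ba}(\cF)$.
\end{enumerate}
\end{theorem}

Let $S$ have exponent $m$, and put $U=(\ZZ/m)^\times$. For a virtual character $\chi$ and $\gamma\in U$, the Galois conjugate $\chi^\gamma$ is given by $\chi^\gamma(s)=\chi(s^\gamma)$. We write
\[
\Tr\chi=\sum_{\gamma\in U}\chi^\gamma,\qquad (\Dim\chi)(H)=\frac1{|H|}\sum_{h\in H}\chi(h).
\]
A \emph{real character} will mean the character of a real representation.

\begin{lemma}\label{lem:trace}
Two virtual characters $\chi,\psi$ satisfy $\Dim\chi=\Dim\psi$ if and only if $\Tr\chi=\Tr\psi$. If $\Dim\chi$ is constant on $\cF$-conjugacy classes of subgroups, then $\Tr\chi$ is $\cF$-stable.
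\end{lemma}

\begin{proof}
The map $h\mapsto h^\gamma$ permutes each subgroup, so $\Dim\chi^\gamma=\Dim\chi$ and $\Dim\Tr\chi=|U|\Dim\chi$. Moreover $\Tr\chi$ is constant on the generators of each cyclic subgroup. M\"obius inversion therefore gives
\[
\phi(|\langle s\rangle|)\,(\Tr\chi)(s)=|U|\sum_{C\leq\langle s\rangle}\mu(|\langle s\rangle:C|)\,|C|\,(\Dim\chi)(C).
\]
Both statements follow.
\end{proof}

\begin{prop}\label{prop:upper}
If $f\in C_b(\cF)$ is monotone, then $d(m)f$ is the dimension function of an $\cF$-stable rational representation.
\end{prop}

\begin{proof}
Choose a real character $\chi$ with $\Dim\chi=f$. Since $\chi^{-\gamma}=\chi^\gamma$, we may form $\psi=\sum_{\gamma\in U/\{\pm1\}}\chi^\gamma$. Then $\Dim\psi=d(m)f$. As $\psi$ is a scalar multiple of $\Tr\chi$, it is rational valued and $\cF$-stable.

By Roquette's theorem \cite{Roquette}, an irreducible character of a $p$-group has the same Schur index over $\QQ$ as over $\RR$. Galois conjugates of real characters are real characters, so every irreducible character occurs in $\psi$ with multiplicity divisible by this index. Hence $\psi$ is afforded by a rational representation.
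\end{proof}

The next observation contains the cases $C_p$, $D_8$ and $SD_{16}$ reported in \cite[Section 6]{RY}.

\begin{prop}\label{prop:positive}
Question~\ref{ques:RY} has a positive answer for $\cF$ if all real characters of $S$ are rational valued, or if the monoid of $\cF$-stable real characters is free. The latter holds when $S$ is abelian.
\end{prop}

\begin{proof}
Let $f\in C_{ba}(\cF)$ be monotone, and choose a real character $\chi$ with $\Dim\chi=f$. If $\chi$ is rational valued, then $\Tr\chi=|U|\chi$, so $\chi$ is stable by Lemma~\ref{lem:trace}.

Suppose that the monoid is free with basis $\{\xi_i\}$. The group $U$ permutes this basis. By Theorem~\ref{thm:known} we have $f=\Dim\sum c_i\xi_i$ with $c_i\in\ZZ$. The character $\Tr\sum c_i\xi_i=\Tr\chi$ belongs to the monoid. Hence the sum $c_O$ of the $c_i$ over any $U$-orbit $O$ is non-negative. Choosing one $\xi_O$ in each orbit gives $f=\Dim\sum_O c_O\xi_O$.

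If $S$ is abelian, stability means invariance under $\Aut_\cF(S)$, and the orbit sums of irreducible real representations form a basis.
\end{proof}

\section{Monotone functions with no stable realization}\label{sect:examples}

By Proposition~\ref{prop:positive}, a counterexample needs stable representations that do not factor uniquely. This phenomenon was observed for complex representations in \cite[Appendix A]{Reeh}. We use it in a direct product of groups to force equalities between the multiplicities of Galois conjugate characters.

Fix $m=p^e\geq5$, and a prime power $q$ such that $m$ is the $p$-part of $q-1$. Such a $q$ exists by Dirichlet's theorem. Let $G_0=PGL_p(q)$. We identify the $m$th roots of unity in $\FF_q$ with the complex ones. Let $T\leq G_0$ be the image of the group of diagonal matrices $t$ with $t^m=1$, and let $\sigma$ be the permutation matrix of a $p$-cycle. Then
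\[
S_0=T\rtimes\langle\sigma\rangle
\]
has order $pm^{p-1}$ and is a Sylow $p$-subgroup of $G_0$. For $p\nmid i$, the matrix $t\sigma^i$ has characteristic polynomial $X^p-\det t$. So the elements outside $T$ have order $p$, and $S_0$ has exponent $m$. The element $\sigma$ is conjugate in $G_0$ to
\[
z=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^p)\in T,
\]
where $\zeta$ is a primitive $p$th root of unity.

The linear characters of $T$ are the vectors $\lambda\in(\ZZ/m)^p$ with coordinate sum zero. If $\lambda$ is not a constant vector, let $[\lambda]$ be the character of $S_0$ that vanishes outside $T$ and restricts on $T$ to the sum of the distinct permutations of $\lambda$. It is a sum of distinct irreducible characters induced from $T$. We use the following characters of $S_0$, where $\gamma\in U$.
\begin{itemize}
\item For all $p$, let $y_\gamma=[(\gamma,-\gamma,0,\dots,0)]$, and let $a$ be the sum of the nontrivial linear characters of $S_0/T$.
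\item For $p$ odd, let $x_\gamma=[(\gamma,\gamma,-2\gamma,0,\dots,0)]$.
\item For $p=2$, let $b=a\delta$, where $\delta\colon G_0\to\{\pm1\}$ is the determinant modulo squares. Here $\delta(z)=\delta(\sigma)=1$.
\end{itemize}
We have $y_\gamma=y_{-\gamma}$, and since $m\geq 5$ there are no other coincidences. Let $\cB$ be the set of these characters. Its members are multiplicity free, and no two have a common constituent. The characters $a$ and $b$ are rational valued, while $x_\gamma=(x_1)^\gamma$ and $y_\gamma=(y_1)^\gamma$.

Put $\epsilon(y_\gamma)=-1$, and $\epsilon(u)=1$ for the other $u\in\cB$. Then
\begin{equation}\label{eq:sign}
u(z)-u(\sigma)=p\,\epsilon(u)\qquad\text{for all }u\in\cB.
\end{equation}
This is clear for $a$ and $b$. For the others it follows from
\[
y_\gamma(z)=\sum_{i\neq j}\zeta^{\gamma(i-j)}=-p,\qquad
x_\gamma(z)=\sum_{i<j}\ \sum_{l\neq i,j}\zeta^{\gamma(i+j-2l)}=-\sum_{i\neq j}\zeta^{\gamma(i-j)}=p.
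\]

Let $A$ be the complex span of all irreducible constituents of members of $\cB$.

\begin{lemma}\label{lem:balance}
Let $G=G_0^r$, $S=S_0^r$ and $\cF=\cF_S(G)$. A class function in $A^{\ox r}$ is $\cF$-stable if and only if it has the form
\[
\sum_{u_1,\dots,u_r\in\cB}c(u_1,\dots,u_r)\,u_1\ox\dots\ox u_r,
\]
where $\sum_{u_i\in\cB}\epsilon(u_i)c(u_1,\dots,u_r)=0$ for every $i$ and every choice of the other entries.
\end{lemma}

\begin{proof}
Stability on $S$ means stability in each variable separately. So the stable subspace of $A^{\ox r}$ is the $r$th tensor power of the stable subspace of $A$, and we may take $r=1$.

Let $\chi\in A$ be stable. Then $\chi|_T$ is invariant under the symmetric group $\Sigma_p$. Hence all constituents of a given $x_\gamma$ or $y_\gamma$ have the same coefficient in $\chi$. The same holds for the constituents of $a$, which are permuted transitively by the normalizer of $\langle\sigma\rangle$ in $\Sigma_p$. Thus $\chi=\sum c(u)u$. By \eqref{eq:sign}, the equality $\chi(z)=\chi(\sigma)$ says that $\sum\epsilon(u)c(u)=0$.

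Conversely, let $\chi=\sum c(u)u$ satisfy $\chi(z)=\chi(\sigma)$. Comparing eigenvalues shows that $G_0$-conjugate elements of $T$ are $\Sigma_p$-conjugate, so $\chi$ agrees on them. It also shows that an element of $T$ that is $G_0$-conjugate to an element of $S_0\setminus T$ is $\Sigma_p$-conjugate to $z$. For odd $p$, the function $\chi$ is constant on $S_0\setminus T$, so it is stable. For $p=2$, the group $S_0$ is dihedral and $S_0\setminus T$ consists of two $S_0$-classes. One contains $\sigma$. On the other $\delta=-1$, so it is fused neither to $\sigma$ nor to $z$. Again $\chi$ is stable.
\end{proof}

We refer to the equations in the lemma by the lines in $\cB^r$ over which they sum, such as $(u_1,*,u_3)$. For an actual character the coefficients $c$ are multiplicities, so they are non-negative integers.

\begin{theorem}\label{thm:sharp}
Take $r=2$ if $p$ is odd and $r=3$ if $p=2$, and let $\cF$ be as in Lemma~\ref{lem:balance}. There is a monotone $f\in C_{ba}(\cF)$ such that $Nf$ is the dimension function of an $\cF$-stable real representation if and only if $\phi(m)/2$ divides $N$.
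\end{theorem}

\begin{proof}
In each case we give a real character $\chi$ and put $f=\Dim\chi$, which is monotone. To see that $f\in C_{ba}(\cF)$, we exhibit a stable virtual real character with the same trace as $\chi$, and apply Lemma~\ref{lem:trace} and Theorem~\ref{thm:known}. The ``if'' statement then follows from Proposition~\ref{prop:upper}.

For the converse, let $\psi$ be a stable real character with $\Dim\psi=Nf$. Then
\begin{equation}\label{eq:traces}
\Tr\psi=N\Tr\chi.
\end{equation}
Since $\psi$ is an actual character, each of its constituents is Galois conjugate to a constituent of $\chi$. This will place $\psi$ in $A^{\ox r}$, and we write $c$ for its coefficients.

\smallskip
\emph{Case 1: $p$ is odd.} Let $g$ generate $U$, and put
\[
\Phi=x_1\ox x_1+x_1\ox y_1+y_1\ox x_1+y_1\ox y_g,\qquad \chi=\Phi+\overline\Phi.
\]
The virtual character
\[
\Psi=(x_1+y_1)\ox(x_1+y_1)+(y_1+a)\ox(y_g-y_1)
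\]
is stable by Lemma~\ref{lem:balance}. The difference $\Psi-\Phi=a\ox(y_g-y_1)$ has trace zero because $a$ is rational valued. So $\Psi+\overline\Psi$ has the same trace as $\chi$, and $f\in C_{ba}(\cF)$.

The function $c$ is supported on the points
\[
(x_\gamma,x_\gamma),\quad(x_\gamma,y_\gamma),\quad(y_\gamma,x_\gamma),\quad(y_\gamma,y_{g\gamma})\qquad(\gamma\in U).
\]
Put $c_\gamma=c(x_\gamma,x_\gamma)$. As $\psi$ is real, $c_\gamma=c_{-\gamma}$. The lines $(x_\gamma,*)$ and $(*,x_\gamma)$ give $c(x_\gamma,y_\gamma)=c(y_\gamma,x_\gamma)=c_\gamma$. The lines $(y_\gamma,*)$ and $(*,y_{g\gamma})$ then give
\[
c_\gamma+c_{-\gamma}=c(y_\gamma,y_{g\gamma})=c_{g\gamma}+c_{-g\gamma}.
\]
Hence $c_\gamma=c_{g\gamma}$, and $c_\gamma$ is independent of $\gamma$. Comparing the coefficients of $x_1\ox x_1$ in \eqref{eq:traces} yields $\phi(m)c_1=2N$.

\smallskip
\emph{Case 2: $p=2$.} All characters of $S$ are real characters. Let $g\in U$ generate $U/\{\pm1\}$, write $y=y_1$ and $y'=y_g$, and put
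\begin{align*}
\chi={}&a\ox(y+a)\ox(y+a)+y\ox(y+a)\ox(y'+a)\\
&+b\ox(y+b)\ox(y'+b)+y\ox(y+b)\ox(y+b).
\end{align*}
The virtual character
\[
\Psi=(y+a)^{\ox3}+(y+b)^{\ox3}+(y+b)\ox(y+a)\ox(y'-y)
\]
is stable, and $\chi-\Psi=b\ox(b-a)\ox(y'-y)$ has trace zero. So $f\in C_{ba}(\cF)$.

The only points with an entry $a$ at which $c$ can be nonzero are $(a,a,a)$ and
\[
(a,y_\gamma,a),\ (y_\gamma,y_\gamma,a),\ (y_\gamma,a,a),\ (y_\gamma,a,y_{g\gamma}),\ (a,a,y_\gamma),\ (a,y_\gamma,y_\gamma),
\]
for $\gamma\in U$. In the following chain, consecutive points lie on a line that has a fixed entry $a$ and contains no other point of this list. The two points have opposite signs on that line, so
\begin{align*}
c(a,y_\gamma,a)&=c(y_\gamma,y_\gamma,a)=c(y_\gamma,a,a)=c(y_\gamma,a,y_{g\gamma})\\
&=c(a,a,y_{g\gamma})=c(a,y_{g\gamma},y_{g\gamma})=c(a,y_{g\gamma},a).
\end{align*}
Thus $c(a,y_\gamma,a)$ is independent of $\gamma$. Comparing the coefficients of $a\ox y\ox a$ in \eqref{eq:traces} yields $\phi(m)\,c(a,y,a)=2N$.

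\smallskip
In both cases $\phi(m)/2$ divides $N$.
\end{proof}

Since $d(m)=1$ exactly when the prime power $m$ is at most $4$, this finishes the proof of Theorem~\ref{thm:A}.

\begin{example}
For $p=2,3,5$ one can take $G=PGL_2(9)^3$, $PGL_3(19)^2$ and $PGL_5(11)^2$, respectively. In the first case $S=D_{16}^3$ and $f(1)=54$, and $Nf$ is realized exactly when $N$ is even.
\end{example}

\section{Lifting endotrivial complexes to the orbit category}\label{sect:lifting}

From now on $k=\FF_p$. Complexes are graded homologically, and $M[n]$ is the module $M$ placed in degree $n$. We identify one-dimensional modules with homomorphisms to $k^\times$.

A $k\Gamma_G$-module is a contravariant functor $M$ from $\Gamma_G$ to $k$-vector spaces. Its value $M(H)$ at $G/H$ is a module over $N_G(H)/H$. A finite $G$-set $X$ whose stabilizers are $p$-groups gives a module $k[X^?]$ with values $k[X^H]$. The finitely generated projective modules are the direct summands of these. We call a projective module \emph{singular} if $X$ can be chosen with all stabilizers nontrivial. A \emph{perfect} complex is a bounded complex of finitely generated projective modules. In a derived category we use the same word for objects isomorphic to such complexes.

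We write $\Br_H$ for the Brauer quotient at a $p$-subgroup $H$, and use its standard properties on $p$-permutation modules \cite{Broue}. It sends $k[X]$ to $k[X^H]$, it is transitive, and it commutes with duals and tensor products. It vanishes on an indecomposable module exactly when $H$ lies in no vertex. It gives a bijection from the indecomposable modules with vertex $H$ to the indecomposable projective $k[N_G(H)/H]$-modules. If $D$ is a perfect $k\Gamma_G$-complex, then $D(1)$ is a complex of $p$-permutation modules and $\Br_HD(1)\cong D(H)$.

A bounded complex $E$ of finitely generated $p$-permutation $kG$-modules is \emph{endotrivial} if every $\Br_HE$ has one-dimensional total homology. We then write
\[
H_*(\Br_HE)=\omega_H[h_E(H)],\qquad \omega_H\colon N_G(H)/H\to k^\times.
\]
Let $C_b(G,p)$ be the group of conjugation invariant functions on the $p$-subgroups of $G$ that restrict to Borel--Smith functions on a Sylow $p$-subgroup.

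\begin{theorem}[Miller \cite{Miller}]\label{thm:Miller}
The endotrivial complexes are the invertible objects in the bounded homotopy category of $p$-permutation $kG$-modules. The group $\mathcal E(G)$ of their homotopy types fits in an exact sequence
\[
0\to\Hom(G,k^\times)\to\mathcal E(G)\xrightarrow{\ h\ }C_b(G,p)\to0.
\]
\end{theorem}

The aim of this section is the following lifting theorem.

\begin{theorem}\label{thm:lift}
Let $E$ be an endotrivial complex of $kG$-modules such that $f=h_E$ is monotone. Then there is a perfect $k\Gamma_G$-complex $D$ with
\[
H_*(D(H))\cong\omega_H[f(H)]
\]
for every $p$-subgroup $H$. In particular, $D(1)$ is homotopy equivalent to $E$.
\end{theorem}

We need three lemmas. The first is a standard piece of Smith theory.

\begin{lemma}\label{lem:Smith}
Let $B$ be a perfect $k\Gamma_G$-complex, and let $Q\leq R$ be $p$-subgroups. Suppose that the homology of $B(K)$ is $k[n]$ for all $K$ with $Q\leq K\leq R$. Then $B(R)\to B(Q)$ is a quasi-isomorphism.
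\end{lemma}

\begin{proof}
We may assume $|R:Q|=p$. The group $R/Q$ acts freely on $X^Q\setminus X^R$ for any $G$-set $X$. So the map is injective, and its cokernel is a perfect $k[R/Q]$-complex. In the derived category of $k[R/Q]$ the map is an endomorphism of $k[n]$, hence a scalar. If it were zero, its cone $k[n]\oplus k[n+1]$ would be perfect, which it is not.
\end{proof}

For a finite group $W$, the \emph{stable category} is the quotient of $D^b(kW)$ by the perfect complexes. The next proof uses the method of Bouc \cite{Bouc} for splitting off contractible summands.

\begin{lemma}\label{lem:stable}
Let $W$ have order divisible by $p$, and let $M$ be a bounded complex of finitely generated $p$-permutation $kW$-modules. Suppose that for every $p$-subgroup $Q\neq1$ the homology of $\Br_QM$ is the trivial module $k[0]$. Then $M\cong k$ in the stable category.
\end{lemma}

\begin{proof}
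We may assume that $M$ has no nonzero contractible summand. We claim that $M_i$ is projective for $i\neq0$. If not, choose $Q\neq1$ of maximal order among the vertices of the indecomposable summands of these $M_i$. After dualizing if necessary, a summand $Y$ with vertex $Q$ occurs in a degree $i>0$. Take $i$ as large as possible.

Then $\Br_QM_{i+1}=0$, so the differential embeds $\Br_QY$ in $\Br_QM_{i-1}$. The module $\Br_QY$ is projective, hence injective, over $\overline N=N_W(Q)/Q$. So the embedding has a retraction, and this retraction is a relative trace $\tr_1^{\overline N}\beta$ of a linear map $\beta$. Lift $\beta$ to a $kQ$-homomorphism $\tilde\beta\colon M_{i-1}\to Y$. Then $\Br_Q(\tr_Q^W\tilde\beta)=\tr_1^{\overline N}\beta$. The resulting composite $Y\to M_{i-1}\to Y$ is therefore not nilpotent, so it is an automorphism. This splits off a contractible summand of $M$, a contradiction.

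Thus $M\cong M_0$ in the stable category, and $\Br_QM_0\cong k$ for all $Q\neq1$. Taking $Q$ to be a Sylow subgroup shows that $M_0=k\oplus M'$. All Brauer quotients of $M'$ at nontrivial subgroups vanish, so $M'$ is projective.
\end{proof}

The third lemma is the main step. Its transfer argument is related to Dwyer's method of discarding orbits \cite{Dwyer}. The cohomology of a group with coefficients in a complex means hypercohomology.

\begin{lemma}\label{lem:vanishing}
Let $P\neq1$ be a Sylow $p$-subgroup of a finite group $W$, and let $V$ be a real $P$-representation of dimension $n$. Let $B$ be a perfect $k\Gamma_W$-complex with singular terms, such that the homology of $B(Q)$ is $k[\dim V^Q]$ for all $1\neq Q\leq P$. Then
\[
H^j(W;B(1)\ox\omega)=0
\]
for all $j<-n$ and all $\omega\colon W\to k^\times$.
\end{lemma}

\begin{proof}
For a projective $k\Gamma_W$-module $M$, let $M'\subseteq M(1)$ be the sum of the images of the $M(Q)$ with $1\neq Q\leq P$. If $M=k[X^?]$, then $M'$ is spanned by the points with $P_x\neq1$. Applying this termwise gives a $kP$-subcomplex $L'$ of $L=B(1)$, and $L/L'$ has free terms.

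\smallskip
\emph{Step 1: $L'$ has no homology above degree $n$.} Let $\cA$ be the poset of nontrivial elementary abelian subgroups of $P$. For a contravariant functor $M$ on $\cA$, let $K(M)$ be the usual complex with
\[
K_i(M)=\bigoplus_{A_0<\dots<A_i}M(A_i).
\]
For $M=k[X^?]$ this is the direct sum, over $x\in X$, of the chain complexes of the posets $\{A\in\cA: A\leq P_x\}$. Such a poset is empty if $P_x=1$, and contractible otherwise \cite{Quillen}. Hence $K(M)$ is a natural resolution of $M'$ for projective $M$. The total complex $K(B)$ is therefore quasi-isomorphic to $L'$.

Suppose that $V$ is faithful. Then each $A\in\cA$ acts faithfully on $V/V^A$, so $\dim V^A\leq n-\rk A$. A chain $A_0<\dots<A_i$ has $i\leq\rk A_i-1$. It contributes to the homology of $K(B)$ only in degree $i+\dim V^{A_i}\leq n-1$.

Otherwise, choose a central subgroup $Z\leq P$ of order $p$ that acts trivially on $V$. Put $B^Z(A)=B(AZ)$. By Lemma~\ref{lem:Smith}, the map $B^Z(A)\to B(A)$ is a quasi-isomorphism for all $A\in\cA$. So $K(B^Z)\to K(B)$ is a quasi-isomorphism. Every point of $X^Z$ has nontrivial stabilizer in $P$, so the previous description shows that $K(B^Z)$ is quasi-isomorphic to $B(Z)$. This has homology only in degree $n$.

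\smallskip
\emph{Step 2: the transfer.} Replace $L$ by $L\ox\omega$, which does not change its restriction to $P$. Let $\nu_P$ and $\nu_W$ be the sums of all elements of $P$ and of $W$. We have
\begin{equation}\label{eq:norms}
\nu_PL\cap L'=0,\qquad \nu_WL=0.
\end{equation}
It is enough to check this on $k[X]\ox\omega$, where all stabilizers $W_x$ are nontrivial $p$-groups. The element $\nu_P$ kills the points with $P_x\neq1$ and preserves the span of the other points. The element $\nu_W$ kills $x\ox1$, because this vector is fixed by $W_x$.

Let $j<-n$. Step 1 gives $H^j(P;L')=0$, so $H^j(P;L)$ embeds in $H^j(P;L/L')$. Since $L/L'$ is a bounded complex of free $kP$-modules, the latter group is $H_{-j}((L/L')^P)$. Each of its classes is represented by the image of $\nu_Pv$ for some $v\in L$. The boundary of $\nu_Pv$ lies in $\nu_PL\cap L'=0$. It follows that every class in $H^j(P;L)$ comes from a cycle $\nu_Pv$ of $L^P$. The transfer to $W$ sends this cycle to $\nu_Wv$, which is zero by \eqref{eq:norms}. But the transfer $H^j(P;L)\to H^j(W;L)$ is surjective, so $H^j(W;L)=0$.
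\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
List the conjugacy classes of $p$-subgroups by non-increasing order, and let $H$ represent one of them. Suppose that we have a perfect complex $D'$, built from projectives whose stabilizers lie in the earlier classes, with the required homology at all those classes. Initially $D'=0$. Put
\[
W=N_G(H)/H,\qquad L=D'(H),\qquad n=f(H),\qquad\omega=\omega_H.
\]
We claim that there is a morphism $\alpha\colon L\to\omega[n]$ in $D^b(kW)$ with perfect cone. If $p$ does not divide $|W|$, we can take $\alpha=0$. So assume that it does.

Define a $k\Gamma_W$-complex by $B(Q/H)=D'(Q)$. If $X$ is one of the $G$-sets used in $D'$ and $x\in X^H$, then the $p$-group $G_x$ properly contains $H$. So $W_x=N_{G_x}(H)/H$ is a nontrivial $p$-group. Thus $B$ is perfect with singular terms, and $B(1)=L$. Every $p$-subgroup properly containing $H$ lies in an earlier class. Hence Lemma~\ref{lem:stable} applies to $L\ox(\Br_HE)^*$. Since $\Br_HE\cong\omega[n]$ in $D^b(kW)$, we obtain an isomorphism $L\cong\omega[n]$ in the stable category.

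Morphisms in the stable category are computed by Tate cohomology \cite{Buchweitz}. So this isomorphism is an element of the middle term of the exact norm sequence
\[
H^n(W;L^*\ox\omega)\to\widehat H^n(W;L^*\ox\omega)\to H_{-n-1}(W;L^*\ox\omega),
\]
whose left term is $\Hom_{D^b(kW)}(L,\omega[n])$. The right term is dual to $H^{-n-1}(W;L\ox\omega^{-1})$. Let $P$ be a Sylow $p$-subgroup of $W$. By Theorem~\ref{thm:known}(i), the restriction of $f$ to the preimage of $P$ in $N_G(H)$ is realized by a real representation $V_0$. Lemma~\ref{lem:vanishing}, with $V=V_0^H$, shows that the right term vanishes. The stable isomorphism therefore lifts to a morphism $\alpha$, whose cone is perfect. This proves the claim.

The fiber of $\alpha$ gives a bounded complex $F$ of finitely generated projective $kW$-modules and a chain map $F\to L$ with cone quasi-isomorphic to $\omega[n]$. By adjunction we get a chain map
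\[
k[(G/H)^?]\ox_{kW}F\longrightarrow D'.
\]
Its source is perfect, has value $F$ at $H$, and vanishes at the earlier classes. Its cone thus has the required homology at $H$ and at all earlier classes. This completes the induction. The last assertion of the theorem follows from Theorem~\ref{thm:Miller}, since $D(1)$ and $E$ have the same function $h$ and the same character $\omega_1$.
\end{proof}

\section{Realizing dimension functions by algebraic spheres}\label{sect:spheres}

Let $S$ be a Sylow $p$-subgroup of $G$, and let $\uk$ be the constant $k\Gamma_G$-module. We use homology spheres in the sense of Hambleton and Yal\c{c}{\i}n \cite{HY}.

\begin{definition}
A non-negative perfect $k\Gamma_G$-complex $C$ with an augmentation $C\to\uk$ is a \emph{$k$-homology sphere with dimension function $f$} if, for every $p$-subgroup $H$, the augmented complex of $C(H)$ has homology $k[f(H)-1]$ as a graded vector space.
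\end{definition}

Thus $C(H)$ is acyclic when $f(H)=0$. After removing contractible summands from $C$ it is then zero, as for an empty fixed point set.

We next identify the character $\theta_f$. Let $f\in C_b(G,p)$ be monotone, and let $p$ be odd. By Theorem~\ref{thm:known}(i), $f|_S$ is the dimension function of a real representation
\[
V=\RR^{f(S)}\oplus V_1\oplus\dots\oplus V_r,
\]
where each $V_i$ is a nontrivial complex irreducible representation viewed over $\RR$. For $g\in N_G(S)$, let $V^g$ be $V$ with $s\in S$ acting as $gsg^{-1}$. It has the same dimension function as $V$. By Lemma~\ref{lem:trace}, there are a permutation $\pi$ and positive integers $a_i$ prime to $p$ such that $V_i^g$ is isomorphic to the Galois conjugate of $V_{\pi(i)}$ by $a_i$. We set
\[
\theta_f(g)=a_1\cdots a_r\in k^\times.
\]
For $p=2$ we set $\theta_f=1$. The next lemma, with Theorem~\ref{thm:Miller}, shows that $\theta_f$ is a homomorphism and does not depend on the choices.

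\begin{lemma}\label{lem:theta}
If $E$ is endotrivial with $h_E=f$, then $\omega_1(g)=\theta_f(g)\,\omega_S(g)$ for all $g\in N_G(S)$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. Regard $E$ as a $kS$-complex, and define $E^g$ in the same way as $V^g$. By Theorem~\ref{thm:Miller} these are homotopy equivalent invertible complexes. So the homotopy classes of maps $E\to E^g$ form a one-dimensional space. Such a map acts by a scalar on $H_*(E)$ and by a scalar on $H_*(\Br_SE)$, and the ratio of these scalars is the same for all nonzero classes. For the map given by the action of $g$, the ratio is $\omega_1(g)/\omega_S(g)$.

By Theorem~\ref{thm:Miller} again, we may compute the ratio after replacing $E$ by the reduced cellular chain complex of the one-point compactification of $V$. Each $V_{\pi(i)}$ is monomial. Raising the coordinates in a monomial basis to the power $a_i$ gives a proper $S$-map from $V_{\pi(i)}$ to its Galois conjugate $V_i^g$. Its degree is $a_i^{\dim_{\mathbb C}V_i}$, which is congruent to $a_i$ modulo $p$ because the exponent is a power of $p$. Together with the identity of $\RR^{f(S)}$, these maps give a proper $S$-map $V\to V^g$. It has degree $\theta_f(g)$ modulo $p$, and it is the identity on the $S$-fixed points. So the ratio is $\theta_f(g)$.
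\end{proof}

To construct augmentations we use a result of Jackowski, McClure and Oliver \cite[Lemma 5.4 and Proposition 6.1]{JMO}. Let $M$ be a $k\Gamma_G$-module that vanishes outside the conjugacy class of $H$. If an element of order $p$ in $N_G(H)/H$ acts trivially on $M(H)$, then $\Ext^*_{k\Gamma_G}(\uk,M)=0$. If $H=S$, then $\Ext^*_{k\Gamma_G}(\uk,M)$ is $M(S)^{N_G(S)}$, concentrated in degree $0$.

\begin{theorem}\label{thm:GS}
A monotone $f\in C_b(G,p)$ is the dimension function of a perfect $k$-homology sphere over $\Gamma_G$ if and only if $f(S)>0$ or $\theta_f$ extends to a homomorphism $G\to k^\times$.
\end{theorem}

\begin{proof}
First we recover the known fact that $\uk$ is perfect in the derived category. Apply Theorem~\ref{thm:lift} to $E=k[0]$. The resulting complex has homology only in degree $0$. By Lemma~\ref{lem:Smith}, all structure maps of this homology module are isomorphisms. Its value at $1$ is the trivial $kG$-module, so it is $\uk$.

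Suppose that $C$ realizes $f$ and that $f(S)=0$. The cone of $C\to\uk$ is represented by a perfect complex $D$, and $D(1)$ is endotrivial with function $f$. Since $C(S)$ is acyclic, $\omega_S$ is trivial. By Lemma~\ref{lem:theta}, the character $\omega_1$ of $G$ extends $\theta_f$.

For the converse, choose an endotrivial complex $E$ with $h_E=f$, using Theorem~\ref{thm:Miller}. If $f(S)=0$, tensor $E$ with a one-dimensional module so that $\omega_1$ extends $\theta_f$. Then $\omega_S$ is trivial by Lemma~\ref{lem:theta}. In either case, let $D$ be given by Theorem~\ref{thm:lift}.

We need a morphism $\eta\colon\uk\to D$ in the derived category that is a quasi-isomorphism at every $H$ with $f(H)=0$. If $f(S)>0$, there is no such $H$ and we take $\eta=0$. Suppose that $f(S)=0$. Filter $D$ by the subcomplexes obtained by setting its values equal to zero on subgroups above a given order. Each successive quotient is quasi-isomorphic to a sum of shifted modules, each supported on a single class $H$ with value $\omega_H$. If $H$ is not a Sylow subgroup, then $N_G(H)/H$ has an element of order $p$, and this element acts trivially on $\omega_H$. By the result quoted above, evaluation at $S$ gives an isomorphism
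\[
\Hom_{D(k\Gamma_G)}(\uk,D)\cong H_0(D(S))^{N_G(S)}=k.
\]
Let $\eta$ correspond to a nonzero element. It is a quasi-isomorphism at $S$. By Lemma~\ref{lem:Smith} it is then a quasi-isomorphism at every $H\leq S$ with $f(H)=0$, and hence at their conjugates.

Let $C\to\uk$ be the fiber of $\eta$. It is perfect, and the choice of $\eta$ ensures that it has no homology in negative degrees. So $C$ can be represented by a non-negative perfect complex, and the morphism to $\uk$ by an augmentation. The cone of this augmentation is $D$. Hence $C$ is a $k$-homology sphere with dimension function $f$.
\end{proof}

The definition gives $\theta_{Nf}=\theta_f^N$. Thus $(p-1)f$ is always realized, and for $p=2$ so is $f$. The following example completes the proof of Theorem~\ref{thm:B}.

\begin{example}\label{ex:alternating}
Let $p$ be odd and let $G$ be the alternating group $A_{p+2}$, so that $S\cong\ZZ/p$. Put $f(1)=2$ and $f(S)=0$. Then $\theta_f$ is the map $N_G(S)\to\Aut(S)=\FF_p^\times$, which is surjective. Since $G$ is perfect, $\theta_f^N$ extends to $G$ only if it is trivial. Hence $Nf$ is realized if and only if $p-1$ divides $N$.

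This obstruction does not depend on asking for an augmentation. Suppose that $C$ is perfect, that $C(S)$ is acyclic, and that $C(1)$ has the homology of a $(2N-1)$-sphere. Then $C(1)$ is perfect over $kG$, and $G$ acts trivially on its homology. So $2N$ is a period of the mod $p$ cohomology of $G$, whose least period is $2(p-1)$.
\end{example}

\begin{remark}
Let $G$ and $f$ be as in Theorem~\ref{thm:sharp}. By Theorem~\ref{thm:GS}, the function $f+1$ is realized by a perfect homology sphere over $\Gamma_G$. It lies in $C_{ba}(\cF)$, but no $\cF$-stable real representation realizes it, since removing a trivial summand would realize $f$. Thus at every prime there are algebraic spheres that satisfy the Artin condition and have no stable linear model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bauer} S. Bauer, \emph{A linearity theorem for group actions on spheres with applications to homotopy representations}, Comment. Math. Helv. \textbf{64} (1989), 167--172.

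\bibitem{Bouc} S. Bouc, \emph{R\'esolutions de foncteurs de Mackey}, Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., 1998, 31--83.

\bibitem{Broue} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{tDP} T. tom Dieck and T. Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES \textbf{56} (1982), 129--169.

\bibitem{DH} R. M. Dotzel and G. C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. \textbf{62} (1981), 437--442.

\bibitem{Dwyer} W. G. Dwyer, \emph{Sharp homology decompositions for classifying spaces of finite groups}, Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., 1998, 197--220.

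\bibitem{GY} M. Gelvin and E. Yal\c{c}{\i}n, \emph{Dade groups for finite groups and dimension functions}, J. Algebra \textbf{576} (2021), 146--196.

\bibitem{GS} J. Grodal and J. H. Smith, \emph{Classification of homotopy $G$-actions on spheres}, research announcement, as described in \cite[Section 7]{RY}.

\bibitem{HPY} I. Hambleton, S. Pamuk and E. Yal\c{c}{\i}n, \emph{Equivariant CW-complexes and the orbit category}, Comment. Math. Helv. \textbf{88} (2013), 369--425.

\bibitem{HY} I. Hambleton and E. Yal\c{c}{\i}n, \emph{Homotopy representations over the orbit category}, Homology Homotopy Appl. \textbf{16} (2014), no.~2, 345--369.

\bibitem{HYsurvey} I. Hambleton and E. Yal\c{c}{\i}n, \emph{Equivariant CW-complexes homotopy equivalent to spheres: a survey}, arXiv:2605.02760.

\bibitem{JMO} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, II}, Ann. of Math. \textbf{135} (1992), 227--270.

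\bibitem{Miller} S. K. Miller, \emph{The classification of endotrivial complexes}, Adv. Math. (2025); arXiv:2403.04088.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Reeh} S. P. Reeh, \emph{The abelian monoid of fusion-stable finite sets is free}, Algebra Number Theory \textbf{9} (2015), 2303--2324.

\bibitem{RY} S. P. Reeh and E. Yal\c{c}{\i}n, \emph{Representation rings for fusion systems and dimension functions}, Math. Z. \textbf{288} (2018), 509--530; arXiv:1603.08237.

\bibitem{Roquette} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. \textbf{9} (1958), 241--250.

\end{thebibliography}

\end{document}
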